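\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\ind}{ind}

\title{Bellamy's tree--like continuum does not embed in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellamy obtained a tree--like continuum without the fixed point property by blowing up the endpoint of a Knaster continuum. An inverse limit then gives a second example, whose proper subcontinua are arcs and which carries a fixed point free homeomorphism. A planar embedding of it would disprove the plane fixed point conjecture. We prove that there is none. The result holds for every choice of blow--up that creates no point of period two in the $3$--adic direction. The homeomorphism is not assumed to extend to the plane.
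\end{abstract}

\maketitle

\section{Introduction}

The plane fixed point problem asks whether every continuous self--map of a non--separating plane continuum has a fixed point. Bell \cite{bell67} and Sieklucki \cite{sieklucki} showed that the boundary of a counterexample contains an indecomposable continuum. The answer is affirmative for weakly chainable continua (Minc \cite{minc90}). It is also affirmative if the map extends to a homeomorphism of the plane (Cartwright and Littlewood \cite{cl}, Bell \cite{bell78}) or to a positively oriented map (Blokh, Fokkink, Mayer, Oversteegen and Tymchatyn \cite{bfmot}).

A tree--like continuum in the plane does not separate it, so every tree--like continuum without the fixed point property is a candidate for a counterexample. The first one was found by Bellamy \cite{bellamy} and others followed \cite{or, minc92, hh}. Bellamy starts with a homeomorphism of a Knaster continuum that fixes only the endpoint, and replaces an arc issuing from that point by a fan whose ends are moved. He then passes to an inverse limit, following Fugate and Mohler \cite{fm}. In this \emph{second example} the map is a homeomorphism, the fan has opened into a family of disjoint rays, and every non--degenerate proper subcontinuum is an arc. Whether Bellamy's example can be embedded in the plane is recorded as an open question by Hagopian \cite{hagopian} and by Anu\v{s}i\'c, Bruin and \v{C}in\v{c} \cite[Section 1]{abc}. The theorems on extendable maps do not decide it, because an arbitrary embedding has no reason to be compatible with the dynamics. This is the question addressed in the present article.

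Fix a positive multiple $n$ of $6$; Bellamy uses $n=6$. Let $\Omega=\prod_{p\mid n}\Z_p$ and let
\[
\Sigma=(\R\times\Omega)/\{(k,-k):k\in\Z\}
\]
be the $n$--adic solenoid. We view $\R$, $\Omega$ and the factor $H=\Z_3$ of $\Omega$ as subgroups of $\Sigma$. The Knaster continuum is $K=\Sigma/\pm$, with projection $\pi\colon\Sigma\to K$. The composant of its endpoint $e=\pi(0)$ is the ray $E=\pi(\R)$. Multiplication by $2$ induces a homeomorphism $g$ of $K$ whose only fixed point is $e$.

\begin{definition}\label{def:bellamy}
A \emph{Bellamy system} consists of a continuum $Y$, a continuous surjection $p\colon Y\to K$ and a continuous map $F\colon Y\to Y$ such that $p\circ F=g\circ p$ and, for some $d>0$:
\begin{itemize}
\item[(B1)] $p$ is one--to--one over the complement of $\pi[0,d)$.
\item[(B2)] $p^{-1}(\pi[0,d))$ is a product $Z\times[0,d)$, where $Z$ is compact and totally disconnected and $p(z,t)=\pi(t)$.
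\item[(B3)] $F$ has no fixed point.
\item[(B4)] $F^2$ fixes no accumulation point of $p^{-1}(\pi(s))$ as $s\to0$ in $H\setminus\{0\}$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:bellamy}
For every Bellamy system, the inverse limit $\varprojlim(Y,F)$ cannot be embedded in the plane.
\end{theorem}

Conditions (B1)--(B3) summarize the construction of \cite{bellamy} and its generalization by Minc \cite{minc92}. The construction involves a choice, namely the rule that decides which leg of the fan each nearby strand follows. Condition (B4) is a restriction on that rule. It holds whenever the rule reads a bounded number of leading $3$--adic digits of the points of $H$ (Remark \ref{rmk:digits}). In Section \ref{sec:construction} we carry out Bellamy's construction with an explicit rule and verify all four conditions. We have not compared this model symbol by symbol with the one printed in \cite{bellamy}, and a variant violating (B4) would not be covered. For Minc's continua $B_j$ with $j\ge2$, whose maps have no periodic point of period at most $j$, condition (B4) is automatic.

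\begin{corollary}
Neither Bellamy's second example, as constructed in Section \ref{sec:construction}, nor the inverse limit of Minc's map on $B_j$, $j\ge2$, can be embedded in the plane.
\end{corollary}

Theorem \ref{thm:bellamy} is a consequence of the following periodic point theorem, in which the homeomorphism is defined only on $X$.

\begin{theorem}\label{thm:main}
Let $X\subset\R^2$ be compact, $f\colon X\to X$ a homeomorphism and $q\colon X\to K$ a continuous surjection with $q\circ f=g\circ q$. Suppose that:
\begin{itemize}
\item[(X1)] $q$ is one--to--one over $K\setminus E$.
\item[(X2)] $C=q^{-1}(e)$ is totally disconnected and there is a continuous bijection $(c,t)\mapsto\alpha_c(t)$ from $C\times[0,\infty)$ onto $q^{-1}(E)$ with $\alpha_c(0)=c$ and $q(\alpha_c(t))=\pi(t)$.
\item[(X3)] $\diam q^{-1}(\pi(t))\to0$ as $t\to+\infty$.
\end{itemize}
Let $L\subset C$ be the set of accumulation points of $q^{-1}(\pi(s))$ as $s\to0$ in $H\setminus\{0\}$. Then $f$ has a fixed point or $L$ contains a point of period two.
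\end{theorem}

Let us describe the proof. If $f$ has no fixed point, the points of a ray with parameters $t$ and $2t$ stay apart for large $t$. This allows us to define a relative winding number for each pair of rays, which shows that all rays but two are caught between two others. A leaf that starts close to such a ray must follow it, possibly with backtracking, either forever or until it returns to the beginning of the ray. For the leaves indexed by $H$, a return would produce a much shorter return for another leaf of the same kind, because $H$ is divisible by $2$. Hence both halves of these leaves follow the ray forever. Some of them then bound a pocket, and the first entrance of a ray in that pocket gives a contradiction.

Our winding number is a variant of the relative winding number of arcs of Hern\'andez--Corbato \cite[Section 4]{hc}. Two other ideas have precedents in continuum theory. Disjoint parallel arcs are used to control span by Oversteegen and Tymchatyn \cite{ot}, and the observation that two points moving along an arc cannot exchange places is the basis of the fixed point theorems in \cite{hamilton, minc90}.

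Section \ref{sec:setting} collects the elementary facts that we need, and Section \ref{sec:construction} deduces Theorem \ref{thm:bellamy} from Theorem \ref{thm:main}. The two tools of the proof are introduced in Sections \ref{sec:winding} and \ref{sec:matchings}. Sections \ref{sec:trapped} and \ref{sec:pockets} contain the proof of Theorem \ref{thm:main}.

\section{Setting}\label{sec:setting}

Multiplications by $2$ and by $3$ are automorphisms of $\Sigma$, both half--lines of $\R$ are dense in $\Sigma$, and
\[
\Omega\cap\R=\Z,\qquad 2\Omega\cap\R=2\Z,\qquad H\cap\R=\{0\},\qquad H\subset2\Omega .
\]
The sets $H_m=3^mH\setminus\{0\}$ shrink to $0$, have no isolated points and are invariant under multiplication by $-1$, $2$ and $1/2$.

Let $X,f,q$ satisfy (X1)--(X3). A \emph{leaf} with \emph{phase} $s\in\Sigma$ is a path $\zeta\colon\R\to X$ such that $q(\zeta(t))=\pi(s+t)$. If $s\notin\R$ there is exactly one such leaf. It is injective and we denote it by $\beta_s$. If $s\in\R$ the leaves with phase $s$ are the paths $t\mapsto\alpha_c(|s+t|)$, because $C$ is totally disconnected. In particular, two leaves with equal phase that agree at one time are equal. It follows that
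\[
\beta_s(-t)=\beta_{-s}(t),\qquad f(\beta_s(t))=\beta_{2s}(2t),\qquad f(\alpha_c(t))=\alpha_{f(c)}(2t).
\]
The paths $\alpha_c$ are called \emph{rays}. If $s,s'\in H\setminus\{0\}$ and $s'\ne\pm s$, then $\beta_s$ is disjoint from $\beta_{s'}$ and from every ray.

\begin{lemma}\label{lem:compact}
The set of leaves is compact for uniform convergence on compact sets. Moreover:
\begin{enumerate}
\item $\beta_s$ depends continuously on $s\in\Sigma\setminus\R$.
\item A sequence of leaves whose phases tend to $0$ has a subsequence that converges to $t\mapsto\alpha_c(|t|)$ for some $c\in C$.
\item Given $c\in C$ and $A,\lambda>0$, there is $r>0$ with the following property. If $\zeta$ is a leaf and $|\zeta(a)-\alpha_c(t)|<r$ for some $a\in\R$ and $t\in[0,A]$, then there is $P\in\{a-t,a+t\}$ such that $|\zeta(P+u)-\alpha_c(|u|)|<\lambda$ for $|u|\le2A$.
\end{enumerate}
\end{lemma}
\begin{proof}
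The leaves are equicontinuous. Otherwise, images of arbitrarily short intervals would converge to a non--degenerate continuum in a fiber of $q$, whereas the fibers are totally disconnected. A limit of leaves is a leaf, so compactness follows from the Arzel\`a--Ascoli theorem. Items (1) and (2) follow from the description of the leaves. So does (3), by taking a limit of counterexamples, since the only leaves that pass through $\alpha_c(t)$ at time $0$ are $u\mapsto\alpha_c(|u\pm t|)$.
\end{proof}

We freely use that two paths in a closed half--plane, quadrant or strip intersect if their endpoints alternate along the boundary. Two further standard facts will be needed. The first is the Phragm\'en--Brouwer property, which follows from the Mayer--Vietoris sequence. The second is the mountain climbing theorem for piecewise linear functions (see \cite{gpy}). A \emph{walk} is a finite sequence of integers whose consecutive terms differ by $1$.

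\begin{lemma}\label{lem:pb}
Let $N_0,N_1$ be disjoint closed subsets of a closed convex set $Q\subset\R^2$ and let $x,y\in Q\setminus(N_0\cup N_1)$. If neither $N_0$ nor $N_1$ separates $x$ from $y$ in $Q$, then $N_0\cup N_1$ does not separate them.
\end{lemma}

\begin{lemma}\label{lem:climb}
Let $(x_i)_{i=0}^k$ and $(y_j)_{j=0}^l$ be walks in an interval $[b,h]$ that start at $b$ and end at $h$. Then they can be \emph{synchronized}: there are walks of indices $i(\tau)$ from $0$ to $k$ and $j(\tau)$ from $0$ to $l$ with $x_{i(\tau)}=y_{j(\tau)}$ for all $\tau$.
\end{lemma}

If the first walk starts at $b$ but ends elsewhere, we can prolong it up to $h$ and stop when $i(\tau)$ first equals $k$. The conclusion then holds, except that $j(\tau)$ need not end at $l$.

\section{Bellamy's construction}\label{sec:construction}

Let $n=6$ and denote by $v_2,v_3$ the valuations of the two coordinates of $\Omega=\Z_2\times\Z_3$. We give each $t=(t_2,t_3)\ne0$ one of five colors:
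\[
\chi(t)=
\begin{cases}
v_2(t)\bmod 2\ \in\Z/2\Z & \text{if } v_2(t)<v_3(t),\\
\pm\,3^{-v_3(t)}t_3\bmod 9\ \in(\Z/9\Z)^{\times}/\pm & \text{if } v_2(t)\ge v_3(t).
\end{cases}
\]
The function $\chi$ is locally constant and even. It satisfies $\chi(2t)\ne\chi(t)$, since doubling permutes cyclically the three classes $\pm1,\pm2,\pm4$ modulo $9$. Let $\kappa(t)=(\chi(2^kt))_{k\ge0}$, a point of the Cantor set of sequences of colors, and let $S$ be the shift.

Write $[z,y]$, $0\le y\le1$, for the points of the cone over that Cantor set, with vertex at $y=0$. Define a continuous map from $K\setminus\pi[0,1/4)$ to the cone by
\[
\pi(t+u)\longmapsto[\kappa(t),1-4|u|]\qquad(t\in\Omega\setminus\{0\},\ |u|<1/4),
\]
sending all other points to the vertex. Let $Y$ be the closure of its graph and $p$ the projection to $K$. Then (B1) and (B2) hold with $d=1/4$, where $Z$ is the set of accumulation points of $\kappa(t)$ as $t\to0$.

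The map induced by $g$ on the graph extends continuously to $F\colon Y\to Y$. This is clear over $K\setminus\pi[0,1/8]$, and over the open set $\{\pi(t+u):t\in\Omega,\ |u|<1/4\}$ the extension is
\[
\bigl(\pi(t+u),[z,1-4|u|]\bigr)\longmapsto\bigl(\pi(2t+2u),[Sz,\max\{0,1-8|u|\}]\bigr).
\]
A fixed point would lie over $e$, but the first two colors of any $z\in Z$ differ. This proves (B3). If $s\in H\setminus\{0\}$ then $v_2(s)=\infty$, so $\kappa(s)$ belongs to one fixed orbit of $S$ of period three. This proves (B4). Bellamy's second example is $\varprojlim(Y,F)$.

\begin{remark}\label{rmk:digits}
Assume only (B1)--(B3). Suppose there is $r\ge0$ such that the distance between $p^{-1}(\pi(s))$ and $p^{-1}(\pi(us))$ tends to $0$ as $s\to0$ in $H\setminus\{0\}$, for each integer $u\equiv\pm1\pmod{3^{r+1}}$. Since $2^{3^r}\equiv-1\pmod{3^{r+1}}$, the odd iterate $F^{3^r}$ fixes the accumulation points in (B4). Thus (B4) follows from (B3).
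\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:bellamy} from Theorem \ref{thm:main}]
Take any Bellamy system. Let $X$ be the space of sequences $(y_0,y_1,\ldots)$ with $F(y_{k+1})=y_k$, and put
\[
f(y_0,y_1,\ldots)=(F(y_0),y_0,y_1,\ldots),\qquad q(y_0,y_1,\ldots)=p(y_0).
\]
Then $f$ is a homeomorphism and $q\circ f=g\circ q$. The relation $p(y_k)=g^{-k}(p(y_0))$ and (B1) give (X1).

Since $Z$ is totally disconnected, there is $\varphi\colon Z\to Z$ such that $F(z,t)=(\varphi(z),2t)$ for $t<d/2$. Hence $C=\varprojlim(Z,\varphi)$. For $c=(z_k)_k\in C$, let $\alpha_c(t)$ be the point of $X$ whose $k$--th coordinate is $(z_k,t/2^k)$ for all large $k$. Every point over $\pi(t)$ has this form for a unique $c$, so (X2) holds. By (B1), the coordinates $y_0,\ldots,y_k$ of $\alpha_c(t)$ do not depend on $c$ once $t\ge2^kd$, which gives (X3).

By (B3) and (B4), $f$ has no fixed point and no point of period two in $L$. All these properties are topological, so Theorem \ref{thm:main} shows that $X$ is not planar.
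\end{proof}

\begin{remark}
For $Y$ itself there is an elementary obstruction. By (B3) and (B4), at least three legs of the fan are approached by leaves. Together with an arc of the ray beyond the vertex, they form a simple $4$--od. In the plane, the union of that arc with the opposite leg would cross the union of the other two legs, and so would any leaf close to it. This argument is lost in the inverse limit, where the rays are disjoint.
\end{remark}

\section{Relative winding number}\label{sec:winding}

If $\zeta$ and $\gamma$ are plane paths with disjoint images, let $W(a,b)$ be a continuous determination of the argument of $\gamma(b)-\zeta(a)$ on the product of their domains.

Suppose both paths are defined on $[t_0,t_1]$, start in a round disk $D_0$ and end in a round disk $D_1$, where $D_0$ and $D_1$ are closed and disjoint. Let $\theta$ be the direction from the center of $D_0$ to that of $D_1$. There are integers $m,m'$ such that
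\[
|W(t_0,t_1)-\theta-2\pi m|<\pi/2,\qquad |W(t_1,t_0)-\theta-\pi-2\pi m'|<\pi/2 .
\]

\begin{definition}
The \emph{relative winding number} of $\zeta$ and $\gamma$ on $[t_0,t_1]$ is $w(\zeta,\gamma)=2(m-m')-1$, that is, the odd integer closest to $(W(t_0,t_1)-W(t_1,t_0))/\pi$.
\end{definition}

It is constant under continuous deformations of the paths, the interval and the disks that preserve the hypotheses. Interchanging the paths replaces $W(a,b)$ by $W(b,a)+\pi$. Therefore
\begin{equation}\label{eq:anti}
w(\gamma,\zeta)=-w(\zeta,\gamma)\ne0 .
\end{equation}

Now let $\gamma_1,\gamma_2$ be paths with a common domain, both disjoint from $\zeta$, and let $W_1,W_2$ be the corresponding arguments. Consider the closed set
\[
N=\{(a,b):\zeta(a)\text{ lies on the segment }[\gamma_1(b),\gamma_2(b)]\}.
\]
Outside $N$, the difference $W_2-W_1$ is not an odd multiple of $\pi$. The integer $\Phi(a,b)$ closest to $(W_2(a,b)-W_1(a,b))/2\pi$ is therefore well defined and locally constant there. We call $N$ the \emph{crossing set} and $\Phi$ the \emph{crossing function} of $(\zeta;\gamma_1,\gamma_2)$.

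\begin{lemma}\label{lem:crossing}
\begin{enumerate}
\item If the three paths lie in $D_0$ at time $t_0$ and in $D_1$ at time $t_1$, then
\[
w(\zeta,\gamma_2)-w(\zeta,\gamma_1)=2\bigl(\Phi(t_0,t_1)-\Phi(t_1,t_0)\bigr).
\]
\item Fix $b$. Let $\Lambda$ be the loop formed by a path from $\gamma_2(b)$ to $\gamma_1(b)$ that is disjoint from $\zeta$, followed by the segment $[\gamma_1(b),\gamma_2(b)]$. Then $\Phi(a,b)+\ind(\Lambda,\zeta(a))$ has the same value for all $a$ with $(a,b)\notin N$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), with the obvious notation, $\Phi(t_0,t_1)=m_2-m_1$ and $\Phi(t_1,t_0)=m_2'-m_1'$.

For (2), let $V(a)$ be the variation of the argument, seen from $\zeta(a)$, along the first part of $\Lambda$. The function $V(a)+W_2(a,b)-W_1(a,b)$ is continuous for all $a$ and takes values in $2\pi\Z$, so it is constant. Outside $N$, the index $\ind(\Lambda,\zeta(a))$ is the integer closest to $V(a)/2\pi$.
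\end{proof}

\section{Matchings}\label{sec:matchings}

For the rest of the paper we assume that Theorem \ref{thm:main} fails: $X\subset\R^2$, $f$ has no fixed point and $L$ contains no point of period two. Put
\[
\varepsilon=\tfrac1{20}\min_{x\in X}|f(x)-x|>0
\]
and fix one ray, which will be denoted by $\alpha$.

We first replace proximity of leaves by a transitive relation. The compact set $q^{-1}(\pi(\Omega))$ is totally disconnected, because $\pi(\Omega)$ and the fibers of $q$ are. Partition it into finitely many relatively clopen \emph{cells}, each lying over $\pi(2\Omega)$ or over $\pi(1+2\Omega)$.

\begin{definition}
Let $\zeta,\gamma$ be leaves with phases in $2\Omega$, where rays are extended to even functions. Their \emph{matching graph} $M(\zeta,\gamma)\subset\R^2$ has a vertex at $(i,j)\in\Z^2$ if $\zeta(i)$ and $\gamma(j)$ lie in the same cell. Two vertices are joined by a segment if they differ by $(\pm1,\pm1)$.
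\end{definition}

All vertices satisfy $i\equiv j\pmod2$, so disjoint subgraphs are at distance greater than $1$. Paths in these graphs will always be edge paths. We write $(a,b)$ for the coordinates and call $b$ the \emph{height}. The height of a path is the largest height of its points.

\begin{lemma}\label{lem:cells}
The cells can be chosen so that, for some $\eta>0$ and all $\zeta,\gamma$ as above:
\begin{enumerate}
\item If $(a,b)\in M(\zeta,\gamma)$ then $|\zeta(a)-\gamma(b)|<\varepsilon$ and $|f^4(\zeta(a))-f^4(\gamma(b))|<\varepsilon$.
\item If $|\zeta(a)-\gamma(b)|<\eta$, then every closed unit lattice square that contains $(a,b)$ contains a point of $M(\zeta,\gamma)$ at distance less than $1/4$ from $(a,b)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Two leaves that agree at times $0$ and $1$ are equal. Indeed, their phases satisfy $s'=\pm s$ and $s'+1=\pm(s+1)$, which forces $s'=s$. By compactness, leaves that are sufficiently close at times $0$ and $1$ are as close as we wish on $[0,1]$. Shifts and time reversals of leaves are leaves, so (1) holds if the cells are small.

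Fix such cells and suppose (2) fails for every $\eta$. After shifts by even integers and passing to a subsequence, we may assume that the square is fixed and that the counterexamples converge to $\zeta,\gamma,a,b$ with $\zeta(a)=\gamma(b)$. The phases satisfy $s+a=\pm(s'+b)$. Hence $a\mp b\in2\Z$ and $\zeta(a+u)=\gamma(b\pm u)$ for all $u$. The corresponding line through $(a,b)$ lies in $M(\zeta,\gamma)$ and meets the square in a corner or a diagonal. Since the cells are clopen, this corner or diagonal belongs to the matching graphs of all nearby pairs of leaves, a contradiction.
\end{proof}

We take $\eta$ smaller than $\varepsilon$ and than the distance between any two cells. By (X3) and the uniform continuity of $f^{-1}$ and $f^{-2}$, there is an integer $B\ge1$ such that for all $b\ge B$:
\begin{itemize}
\item[(C1)] $\diam q^{-1}(\pi(b))<\eta$.
\item[(C2)] If $x\in X$, $k\in\{0,1,2\}$ and $f^k(x)$ lies on a segment with endpoints in $q^{-1}(\pi(2^kb))$, then $|x-\alpha(b)|<\eta$.
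\end{itemize}
Set $A=8B$. A point $(a,b)$ with $b\ge B$ is said to be \emph{close} for a leaf $\zeta$ if $|\zeta(a)-\alpha(b)|<3\varepsilon$. The points of $M(\zeta,\alpha)$ of height at least $B$ are close for $\zeta$.

\begin{lemma}\label{lem:double}
Let $\zeta$ be a leaf.
\begin{enumerate}
\item For $b\ge B$ we have $|\alpha(b)-\alpha(2b)|>18\varepsilon$. In particular, $(a,b)$ and $(a,2b)$ are never both close for $\zeta$.
\item A connected set of points that are close for $\zeta$ and have bounded height is bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
The point $f(\alpha(b))$ lies over $\pi(2b)$, so (1) follows from (C1) and the choice of $\varepsilon$.

For (2), let $h$ bound the heights and let $s$ be the phase of $\zeta$. If $P\in\R$ and $s+P$ is near enough to $0$ in $\Sigma$, then $(P+t,t)$ is close for $B\le t\le2h$, by Lemma \ref{lem:compact} and (C1). By (1), the segment $\{(P+2b,b):B\le b\le h\}$ contains no close point. It separates the strip $\R\times[B,h]$, and such numbers $P$ exist arbitrarily far in both directions.
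\end{proof}

\section{Trapped leaves}\label{sec:trapped}

For distinct $c,c'\in C$, let $w(c,c')$ be the relative winding number of $\alpha_c$ and $\alpha_{c'}$ on $[t,2t]$, where $t\ge B$. We use the disks of radius $3\varepsilon$ about $\alpha(t)$ and $\alpha(2t)$, which are disjoint by Lemma \ref{lem:double}. By continuity, the result does not depend on $t$.

Call $c$ \emph{extreme} if $w(c,c')$ has the same value for all $c'\ne c$. There are at most two extreme points. Indeed, by \eqref{eq:anti}, three of them would give three non--zero numbers that are pairwise opposite.

Consider the quadrant $Q=\{a\ge A,\ b\ge B\}$ and the segment $I=\{A\}\times[A/2,2A]$ of its boundary.

\begin{lemma}\label{lem:trap}
If $m$ is large and $s\in H_m$, there is a closed set $N\subset Q$ that separates the endpoints of $I$ in $Q$ and on which $|\beta_s(a)-\alpha(b)|<\eta$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:compact} it suffices to prove the statement for the late terms of a sequence $s\to0$ along which $\beta_s$ converges to $\alpha_c(|\cdot|)$, where $c\in L$. The points $c$, $f(c)$, $f^2(c)$ are distinct, so $f^k(c)$ is not extreme for some $k\in\{0,1,2\}$. Choose $c_1,c_2$ with $w(f^k(c),c_1)\ne w(f^k(c),c_2)$ and put
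\[
\zeta(a)=f^k(\beta_s(a)),\qquad \gamma_i(b)=\alpha_{c_i}(2^kb).
\]
Let $N$ and $\Phi$ be the crossing set and crossing function of $(\zeta;\gamma_1,\gamma_2)$ in $Q$. The inequality in the statement is (C2).

The paths $\zeta(a)$ converge to $\alpha_{f^k(c)}(2^ka)$. Hence eventually $w(\zeta,\gamma_1)\ne w(\zeta,\gamma_2)$ on $[A,2A]$, and Lemma \ref{lem:crossing} gives $\Phi(A,2A)\ne\Phi(2A,A)$. Eventually the points $(a,a)$ with $A\le a\le2A$ are also close for $\beta_s$. The points $(a,a/2)$ then avoid $N$, by Lemma \ref{lem:double}. Therefore $\Phi(A,A/2)=\Phi(2A,A)\ne\Phi(A,2A)$.
\end{proof}

\begin{definition}
A \emph{track} of $s\in H\setminus\{0\}$ is a finite path in $M(\beta_s,\alpha)\cap\{b\ge A\}$ that starts at $(A,A)$. It \emph{returns} if its last point satisfies $a\ge16A$ and $b\le4A$.
\end{definition}

\begin{proposition}\label{prop:dichotomy}
If $m$ is large, every $s\in H_m$ has a returning track or has tracks of arbitrarily large height.
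\end{proposition}
\begin{proof}
For each vertex $z=(a_z,b_z)$ of $M(\alpha,\alpha)$ in $[A,16A]\times[B,2A]$, let $G_z$ be its component in $M(\alpha,\alpha)\cap\{a\ge A,\ b\ge b_z\}$. There are finitely many such vertices. Choose an integer $T>16A$ such that every finite $G_z$ lies in $\{a<T\}$.

By Lemma \ref{lem:compact} and (C1), we can take $m$ so large that Lemma \ref{lem:trap} applies and, for all $s\in H_m$,
\begin{equation}\label{eq:agree}
\begin{gathered}
M(\beta_s,\alpha)\text{ and }M(\alpha,\alpha)\text{ coincide in }\{A\le a\le T\},\\
(a,a)\text{ is close for }\beta_s\text{ whenever }B\le a\le T .
\end{gathered}
\end{equation}
Fix $s\in H_m$ and an integer $h>2T$. We say that a point is \emph{low}, \emph{central} or \emph{high} according as $b<a/2$, $a/2<b<2a$ or $b>2a$, and we call this its \emph{position}. By \eqref{eq:agree} and Lemma \ref{lem:double}, the position is constant along any path of close points in $\{A\le a\le T\}$.

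\medskip
\noindent\emph{Claim 1.} There is a path $\gamma$ in $M(\beta_s,\alpha)\cap Q$ that starts at a central point of $I$ and ends at height $h$ or on $\partial Q\setminus I$.

\smallskip
Let $M_0$ be the union of the components of $M(\beta_s,\alpha)\cap Q$ that meet $I$, and let $M_1$ be the union of the others. The endpoints of $I$ are not close, so the vertices in $I$ are central. If the claim fails, $M_0$ misses $\partial Q\setminus I$ and has bounded height. It is then finite, by Lemma \ref{lem:double}.

By Lemma \ref{lem:cells}, the set $N$ of Lemma \ref{lem:trap} is the disjoint union of the closed sets $N_i$, $i=0,1$, formed by its points within distance $1/4$ of $M_i$. A point of $N_i\cap\partial Q$ is at distance less than $1$ from a vertex of $M_i$ on $\partial Q$. Consequently $N_1$ misses $I$, while $N_0$ is compact and misses the closure of $\partial Q\setminus I$. Neither of them separates the endpoints of $I$. This contradicts Lemma \ref{lem:pb} and proves the claim.

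\medskip
If $\gamma$ meets $\{a\ge16A,\ b\le2A\}$, we stop it at its first point in that set. In every case its last point is not a central point with $a\le T$, so $\gamma$ reaches the line $a=T$.

Let $z=(a_z,b_z)$ be a vertex of minimal height of $\gamma$. Then $b_z\le2A-1$. Also $a_z\le16A$, since otherwise $\gamma$ would have been stopped no later than the preceding vertex. By \eqref{eq:agree}, the graph $G_z$ reaches the line $a=T$. It is therefore infinite and, by Lemma \ref{lem:double}, it has unbounded height. The same lemma shows that $G_z$ avoids the lines $b=a/2$ and $b=2a$, so all its points have the position of $z$.

Take a path in $G_z$ from $z$ to a first point at the height of $\gamma$. Synchronize its heights with those of each of the two parts of $\gamma$ issuing from $z$, as in the comment after Lemma \ref{lem:climb}. We obtain two paths of triples $(a,b,b')$, both starting at $(a_z,b_z,a_z)$, such that $(a,b)$ runs over the whole of $\gamma$ and $(b',b)\in G_z$. Lying in the same cell is a transitive relation, so
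\[
(a,b')\in M(\beta_s,\alpha)\qquad\text{and}\qquad b'\ge A .
\]

\noindent\emph{Claim 2.} Every point $(A,b_0)$ of $\gamma$ has the position of $z$.

\smallskip
Let $a^+$ be the maximum of $a$ on $\gamma$, choose a triple $(a^+,b_1,b_1')$, and let $\mu\in\{1/2,2\}$. Follow the line $b=\mu a$ from $a=A$ to $a=a_z$, and then the points $(a,\mu b')$ up to $(a^+,\mu b_1')$. This path crosses the strip $[A,a^+]\times\R$ and contains no close point, by Lemma \ref{lem:double}. It is thus disjoint from the part of $\gamma$ that joins $(A,b_0)$ to $(a^+,b_1)$ in the same strip. Hence $b_0<\mu A$ if and only if $b_1<\mu b_1'$. Since $(b_1',b_1)\in G_z$, the claim follows.

\medskip
The first point of $\gamma$ is central, so $z$ is central. In particular $b_z>A/2$ and $\gamma$ does not end on the line $b=B$. By Claim 2 it does not end on the vertical part of $\partial Q\setminus I$ either. Thus it ends at height $h$ or in $\{a\ge16A,\ b\le2A\}$. Moreover, all the triples satisfy $b/2<b'<2b$.

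Follow the diagonal from $(A,A)$ to $(a_z,a_z)$, and then the points $(a,b')$ that correspond to the final part of $\gamma$. This is a track of $s$ which returns or has height greater than $h/2$. As $h$ is arbitrary, the proposition follows.
\end{proof}

From now on $m$ is fixed as in the preceding proof. The divisibility of $H_m$ by $2$ rules out the first alternative.

\begin{proposition}\label{prop:escape}
Every $s\in H_m$ has tracks of arbitrarily large height.
\end{proposition}
\begin{proof}
Suppose that $s\in H_m$ and that $16s$ has a returning track $\gamma$, of height $h$ and with last point $(a_1,b_1)$. We claim that every track of $s$ has height at most $h/8$.

Form a path $\Gamma$ in the half--plane $\{b\ge A\}$ from three pieces: the segment from $(A/2,A)$ to $(A,2A)$, the path $\{(a,2b):(a,b)\in\gamma\}$, and the vertical segment from $(a_1,2b_1)$ to $(a_1,A)$. Its height is $2h$. By \eqref{eq:agree} and Lemma \ref{lem:double}, the first two pieces contain no point that is close for $\beta_{16s}$. The third lies in $\{a\ge16A,\ b\le8A\}$.

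Given a track $\gamma'$ of $s$, follow the diagonal from $(A,A)$ to $(16A,16A)$ and then the path $\{(16a,16b):(a,b)\in\gamma'\}$. All these points are close for $\beta_{16s}$. For the diagonal this is \eqref{eq:agree}. For the rest it follows from Lemma \ref{lem:cells} and (C1), because $\beta_{16s}(16a)=f^4(\beta_s(a))$. The new path also avoids $\{a\ge16A,\ b\le8A\}$, so it is disjoint from $\Gamma$. It starts on the boundary of the half--plane, between the endpoints of $\Gamma$. Its height is therefore at most $2h$, which proves the claim.

By Proposition \ref{prop:dichotomy}, $s$ then has a returning track of height at most $h/8$. Since $H_m$ is invariant under division by $16$, the argument can be repeated indefinitely. This is absurd, because all tracks have height at least $A$. Hence no element of $H_m$ has a returning track, and Proposition \ref{prop:dichotomy} gives the result.
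\end{proof}

\section{Pockets}\label{sec:pockets}

Fix $c\in L$ and let $\zeta(a)=\alpha_{f(c)}(|a|)$, which is disjoint from $\alpha_c$. We choose four positive constants in turn:
\begin{itemize}
\item $\varepsilon_1=\frac12\min\{\varepsilon,|c-\alpha_c(A)|\}$.
\item $\theta<1$ is such that $|\alpha_c(t)-\alpha_c(A)|<\varepsilon_1/2$ for $|t-A|\le\theta$.
\item $\lambda<\varepsilon_1/4$ is such that $2\lambda$ is smaller than the distances from $\alpha_c(A)$ to $\alpha_c[0,A-\theta]$, from $\alpha_c(2A)$ to $\alpha_c[0,A]$, and from $c$ to $\zeta[0,4A]$.
\item $r\le\lambda$ is given by Lemma \ref{lem:compact} (3).
\end{itemize}
The set
\[
V=\{s\in H_m:|\beta_s(t)-\alpha_c(|t|)|<r\text{ for }|t|\le2A\}
\]
is non--empty and open in $H_m$. For $s\in V$, let $\Lambda_s$ be the loop formed by $\beta_s[-A,A]$ and the \emph{chord} $[\beta_s(A),\beta_s(-A)]$. The chord lies within $r$ of $\alpha_c(A)$. A straight--line homotopy to the degenerate loop $\alpha_c(|t|)$, $|t|\le A$, shows that
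\begin{equation}\label{eq:thin}
\ind(\Lambda_s,x)\ne0\quad\Longrightarrow\quad x\text{ is at distance less than }r\text{ from }\alpha_c[0,A].
\end{equation}

\begin{lemma}\label{lem:pocket}
There are $s,s'\in V$, $s'\ne\pm s$, such that $\ind(\Lambda_s,\beta_{s'}(0))\ne0$.
\end{lemma}
\begin{proof}
We compute relative winding numbers on $[A,2A]$. Take $s\in V$, and take $s'\in V\setminus\{\pm s\}$ so near $s$ that
\[
w(\beta_{s'},\beta_{-s})=w(\beta_s,\beta_{-s})=w(\beta_s,\beta_{-s'}).
\]
By \eqref{eq:anti}, at least one of $w(\beta_{s'},\beta_s)$ and $w(\beta_s,\beta_{s'})$ differs from this common value. After interchanging $s$ and $s'$ if necessary, we have $w(\beta_{s'},\beta_s)\ne w(\beta_{s'},\beta_{-s})$.

By Lemma \ref{lem:crossing} (1), the crossing function of $(\beta_{s'};\beta_s,\beta_{-s})$ satisfies $\Phi(A,2A)\ne\Phi(2A,A)$. The segment from $(A,2A)$ to $(A/2,A)$ avoids the crossing set, by Lemma \ref{lem:double}. So does the segment from $(A/2,A)$ to $(0,A)$, by the choice of $\lambda$. Thus $\Phi(0,A)\ne\Phi(2A,A)$, and Lemma \ref{lem:crossing} (2) gives
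\[
\ind(\Lambda_s,\beta_{s'}(0))\ne\ind(\Lambda_s,\beta_{s'}(2A)).
\]
The right--hand side is zero by \eqref{eq:thin}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $s,s'$ as in Lemma \ref{lem:pocket}. The positive half--line is dense in $\Sigma$ and the fiber over $\pi(s')$ is a single point, so $\zeta$ accumulates at $\beta_{s'}(0)$. This point is at distance greater than $\varepsilon_1$ from $\alpha_c(A)$. Hence the closed set
\[
\{a\ge0:\ |\zeta(a)-\alpha_c(A)|\ge\varepsilon_1\text{ and }\ind(\Lambda_s,\zeta(a))\ne0\}
\]
is not empty. Let $a^*$ be its minimum.

By \eqref{eq:thin}, $|\zeta(a^*)-\alpha_c(t)|<r$ for some $t\in[0,A]$, and the choice of $\theta$ forces $t<A-\theta$. Lemma \ref{lem:compact} (3) provides $P$ such that
\[
|P-a^*|<A-\theta\qquad\text{and}\qquad|\zeta(P+u)-\alpha_c(|u|)|<\lambda\quad\text{for }|u|\le2A .
\]
The choice of $\lambda$ implies that $P>4A$, and also that $\zeta(a)$ avoids the chord for $|a-P|\le A-\theta$. Therefore
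\begin{equation}\label{eq:inside}
\ind(\Lambda_s,\zeta(a))\ne0\qquad\text{for }|a-P|\le A-\theta .
\end{equation}

Choose an integer $h>P$. By Proposition \ref{prop:escape}, both $s$ and $-s$ have tracks that end at their first point of height $h$. Synchronize them by Lemma \ref{lem:climb}. This gives functions $a_+(\tau)$, $a_-(\tau)$ and $b(\tau)\ge A$, all equal to $A$ at $\tau=0$, such that the paths
\[
\gamma_1(\tau)=\beta_s(a_+(\tau)),\qquad\gamma_2(\tau)=\beta_{-s}(a_-(\tau))
\]
stay within $\varepsilon$ of $\alpha(b(\tau))$. We extend the three functions by constants to $[0,\infty)$, so that $b(\tau)=h$ for large $\tau$.

Let $N$ and $\Phi$ be the crossing set and crossing function of $(\zeta;\gamma_1,\gamma_2)$ in the half--plane $\R\times[0,\infty)$. The set $N$ is contained in the relatively open set
\[
U=\{(a,\tau):(a,b(\tau))\text{ is close for }\zeta\}.
\]
The interval $[P-A-\theta,P-A+\theta]\times\{0\}$ lies in $U$. Let $U_0$ be the component of $U$ that contains it.

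\medskip
\noindent\emph{Claim.} Every $(a,\tau)\in U_0$ satisfies $2b(\tau)<a<P$. In particular, $U_0$ is bounded.

\smallskip
Both inequalities hold at $(P-A,0)$. No point $(2b,b)$ is close for $\zeta$, by (C1) and Lemma \ref{lem:double}, so the first one holds throughout $U_0$. If the second one failed, there would be a path $\gamma$ of close points from $(P-A,A)$ to some $(P,b_1)$ in the quadrant $\{a\le P,\ b\ge A\}$. The points $(P-b,b)$ with $A/2\le b\le A$ are also close. Prepend them to $\gamma$ and double all heights. The resulting path joins $(P-A/2,A)$ to $(P,2b_1)$ in the same quadrant, and it is disjoint from $\gamma$ by Lemma \ref{lem:double}. This is impossible, because the endpoints of the two paths alternate along the boundary.

\medskip
Let $a_0$ and $a_1$ be the infimum and supremum of $\{a:(a,0)\in U_0\}$. The points $(a_0,0)$ and $(a_1,0)$ belong to $\overline{U_0}\setminus U$, and
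\[
0<a_0<P-A-\theta<a^*,\qquad P-A+\theta<a_1\le P .
\]
The closed set $N\setminus U_0$ does not separate them, because it misses $\overline{U_0}$. The compact set $N\cap U_0$ does not separate them either, because it misses $(-\infty,a_0]\times\{0\}$ and $[a_1,\infty)\times\{0\}$. Lemma \ref{lem:pb} yields $\Phi(a_0,0)=\Phi(a_1,0)$, and then Lemma \ref{lem:crossing} (2) yields
\[
\ind(\Lambda_s,\zeta(a_0))=\ind(\Lambda_s,\zeta(a_1)).
\]
The right--hand side is not zero, by \eqref{eq:inside}. Since $(a_0,0)\notin U$, we also have $|\zeta(a_0)-\alpha_c(A)|>2\varepsilon>\varepsilon_1$. As $0<a_0<a^*$, this contradicts the definition of $a^*$.
\end{proof}

The hypothesis on period two was used only in Lemma \ref{lem:trap}. The proof therefore shows a little more: if a system satisfying (X1)--(X3) is planar and has no fixed point, then it has exactly two extreme rays, $f$ interchanges them, and their endpoints belong to $L$. We do not know whether this can happen. The argument does not settle the plane fixed point problem itself, nor the case of general continua whose proper subcontinua are arcs \cite{hagopian}.

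\end{document}
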